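\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Sb}{\overline{S}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title{\bf Undoing the folds: a short proof of Dekking's classification of
folding curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Folding a strip of paper again and again by a fixed rule produces an infinite
curve in the square grid. Dekking showed how to read off from the first step
whether this curve is self-avoiding, whether it is planefilling, and whether
four rotated copies of it cover the grid. We give short proofs of all three
criteria. A count of winding numbers shows that the folding can be undone by a
map that keeps neighbouring segments together, and the two filling criteria
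follow by iterating this map.
\end{abstract}

\section{Introduction}

Halve a strip of paper several times, always in the same sense, and open every
crease to a right angle. The strip then follows Heighway's dragon curve. Davis
and Knuth \cite{DK} proved that this curve never runs through a segment twice,
and that four copies of it use each segment of the square grid exactly once.

One can also fold into $m\ge 2$ parts at a time. Such a rule is recorded by a
\emph{folding string} $S=s_1\ldots s_{m-1}$, also called an \emph{$m$-fold},
with letters $D$ (down) and $U$ (up) and with $s_1=D$. Let $\Sb$ be $S$ read
backwards with the two letters exchanged. The \emph{convolution} of $S$ with
$T=u_1\ldots u_{n-1}$ is
$$S*T=S\,u_1\,\Sb\,u_2\,S\,u_3\ldots,$$
with $n$ blocks that are alternately $S$ and $\Sb$. Put $S^{*1}=S$ and
$S^{*(n+1)}=S*S^{*n}$. Each power is a prefix of the next, so the powers
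determine an infinite sequence $S^{*\infty}$.

The main result of Dekking's paper \cite{De} classifies the curves of these
sequences by three finite tests (Theorems 1, 2 and 5 there, in the numbering of
the arXiv version). We prove them for all folding strings as
Theorems~\ref{th:avoid}, \ref{th:fill} and \ref{th:carr} below. The only
outside fact we use is Jordan's theorem for polygons: a simple closed polygon
has an inside and an outside, and its winding number is $0$ outside and a
constant $\pm1$ inside. Section~\ref{sec:more}, which the classification does
not need, recovers Dekking's theorems on products and existence. We do not
treat his results on boundaries and their dimension.

We close the introduction with some remarks on earlier work. The only previous
proof of the criteria that we know is the one in \cite{De}; later papers such
as \cite{Ar,AH,Og2} quote them from there. That proof follows the curve as it
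grows. For the planefilling property it finds a unit square in the curve by
means of a tree, and enlarges this square to ever larger crosses. For the four
copies it grows stars around the origin, with several cases. We go in the
opposite direction and send each segment to the segment it came from. This
\emph{parent map} preserves neighbours. As a result, the planefilling property
reduces to a statement about two segments, and the covering by four copies
reduces to the action of the map on the four sides of one square.

From \cite{De} we keep the checkerboard of loops, for which
Lemma~\ref{lem:tile} supplies a proof, the search for U-turns in the curve,
and the special role of the segment $[1+i,i]$. Undoing a fold is a standard
device for 2-folds, see \cite{Og1}. The parent map is an instance of deleting
the last digit in a crystallographic number system \cite{Ge,Lo}, and number
systems are attached to planefilling curves in \cite{Ar,AH}. Collapsing a set
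by merging two elements at a time is \v{C}ern\'y's argument for synchronizing
automata \cite{Ce}. The finite test in Section~\ref{sec:carr} is in the spirit
of Brunotte's test for number systems \cite{Br}.

\section{Folding morphisms on the grid}

The \emph{grid points} are the Gaussian integers, and $u+iv$ is \emph{even} or
\emph{odd} as $u+v$ is. A \emph{segment} joins two grid points at distance 1,
and a \emph{cell} is a unit square of the grid. The sides of the cell
$C=[0,1]^2$ are named
$$a=[0,1],\qquad b=[1,1+i],\qquad c=[1+i,i],\qquad d=[i,0].$$
Segments carry no direction. For a path $\gamma$ we write $e\in\gamma$ if
$\gamma$ traverses the segment $e$.

The \emph{curve} of a string is the path that goes from 0 to 1, and then takes
one more step for each letter, turning left for $D$ and right for $U$. We fix
an $m$-fold $S$. Let $P$ be its curve, $z$ the endpoint of $P$, and $K$ the
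curve of $S^{*\infty}$. The first two segments of $P$ are $a$ and $b$.

Let $G$ be the group of the maps
$$g(x)=\zeta x+t,\qquad \zeta\in\{1,i,-1,-i\},\quad t \text{ an even grid point}.$$
Each segment has one even endpoint, so it equals $ga$ for exactly one
$g\in G$. The group contains the quarter turns about all grid points, and is
therefore transitive on cells. For $g$ as above put $\hat g(x)=\zeta x+zt$.
Then $g\mapsto\hat g$ is a homomorphism from $G$ to $G$, and it takes a
quarter turn about $x$ to the same quarter turn about $zx$.

The \emph{folding morphism} $\theta$ replaces the segment $E=ga$ by the path
$$\theta(E)=\hat gP,$$
which joins the endpoints of $zE$. We apply $\theta$ to a path segment by
segment, running through $\theta(E)$ from $zx$ to $zy$ when $E$ is traversed
from $x$ to $y$. For every path or set of segments $\gamma$ we then have
\begin{equation}\label{eq:equi}
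\theta(g\gamma)=\hat g\,\theta(\gamma)\qquad (g\in G).
\end{equation}
If paths are coded by the directions of their steps, then $\theta$ becomes the
morphism on four letters used in \cite{De}.

\begin{lemma}\label{lem:turn}
If a path turns left or right at $x$, then its image under $\theta$ makes the
same turn at $zx$. The image of the curve of $T$ is the curve of $S*T$. In
particular $K$ is the increasing union of the paths $\theta^n(a)$, and
$\theta(K)=K$.
\end{lemma}

\pf The two segments of the turn differ by a quarter turn about $x$. By
(\ref{eq:equi}) their images differ by the same quarter turn about $zx$, which
gives the first claim. The steps of the curve of $T$ start alternately at even
and odd points. So the copies of $P$, the first of which is $P$ itself, are
traversed alternately forwards and backwards. They contribute the blocks $S$
and $\Sb$ between the turns of $T$.\qed

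\section{Self-avoiding curves}

A path is \emph{simple} if it traverses no segment twice, and $S$ is
\emph{self-avoiding} if $K$ is simple.

The \emph{loop} of a cell $Q$ is the closed path
$\Lambda_Q=\theta(\partial Q)$, where $\partial Q$ runs counterclockwise.
Dekking's \emph{$\theta$-loop} is $\Lambda_C$, see Figure~\ref{fig:loops}. By
(\ref{eq:equi}) every loop is the image of $\Lambda_C$ under an element of
$G$. A loop turns after every step, by Lemma~\ref{lem:turn}, and we round off
all its corners slightly. If a simple loop passes a grid point twice, it does
so in two opposite corners. Hence the rounded loop is a Jordan curve exactly
when the loop is simple. The word \emph{inside} always refers to the rounded
loop. A segment that is not traversed is disjoint from the rounded loop,
endpoints included.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[black!20] (-1.3,-.3) grid (1.3,2.3);
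\draw[blue,thick,rounded corners=6pt]
 (0,0)--(1,0)--(1,1)--(0,1)--(0,2)--(-1,2)--(-1,1)--(0,1)--cycle;
\fill (0,0) circle (1.5pt) (1,1) circle (1.5pt)
      (0,2) circle (1.5pt) (-1,1) circle (1.5pt);
\node[below left] at (0,0) {\small $0$};
\node[above right] at (1,1) {\small $z$};
\node[above] at (0,2) {\small $(1+i)z$};
\node[below left] at (-1,1) {\small $iz$};
\node[above] at (.5,1) {\small $c$};
\end{tikzpicture}\hspace{1.5cm}
\begin{tikzpicture}[scale=1.1]
\draw[black!20] (-1.3,-.3) grid (3.3,2.3);
\draw[blue,thick,rounded corners=6pt]
 (0,0)--(1,0)--(1,1)--(2,1)--(2,0)--(3,0)--(3,1)--(2,1)--(2,2)--(1,2)--(1,1)
 --(0,1)--(0,2)--(-1,2)--(-1,1)--(0,1)--cycle;
\fill (0,0) circle (1.5pt) (2,0) circle (1.5pt)
      (2,2) circle (1.5pt) (0,2) circle (1.5pt);
\node[below left] at (0,0) {\small $0$};
\node[below left] at (2,0) {\small $z$};
\node[above] at (2,2) {\small $(1+i)z$};
\node[above] at (0,2) {\small $iz$};
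\node[above] at (.5,1) {\small $c$};
\end{tikzpicture}
\caption{\small The loop $\Lambda_C$ for $S=D$ and for $S=DUU$. The dots
divide it into $\theta(a)$, $\theta(b)$, $\theta(c)$ and
$\theta(d)$.}\label{fig:loops}
\end{figure}

The classification rests on the next two lemmas.

\begin{lemma}\label{lem:pair}
For any two sides $E,F$ of a cell there is a $g\in G$ with $gE,gF\in K$.
\end{lemma}

\pf Call a path of three segments with two left turns a \emph{hook}. Some hook
contains $E$ and $F$, and two hooks whose starting points have the same parity
differ by an element of $G$. It is thus enough to find hooks of both parities
in $K$, where $K$ may traverse them in either direction.

Write $S^{*\infty}=s_1s_2\ldots$ with $D=1$ and $U=-1$. Let $x_0,x_1,\ldots$
be the successive grid points of $K$, so that $x_k$ has the parity of $k$ and
the turn at $x_k$ is $s_k$. Put $\varepsilon_k=(-1)^ks_k$. If
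$\varepsilon_k\ne\varepsilon_{k+1}$, then $s_k=s_{k+1}$, and the points
$x_{k-1},\dots,x_{k+2}$ form a hook. It starts at $x_{k-1}$ if $s_k=1$, and at
$x_{k+2}$ if $s_k=-1$. So its starting point is even if and only if
$\varepsilon_k=-1$. Since $S^{*\infty}$ begins with $S\,s_1\,\Sb\,s_2\,S$, we
have
$$\varepsilon_1=-1,\qquad \varepsilon_{2m-1}=1,\qquad \varepsilon_{2m+1}=-1,$$
and both changes of sign occur.\qed

\medskip

We call a segment \emph{covered} if it belongs to $\theta(E)$ for some
segment $E$.

\begin{lemma}\label{lem:tile}
Suppose that the $\theta$-loop is simple. Then $z\ne0$, and the centre of any
cell $q$ lies inside the loop of exactly one cell, which we denote by $p(q)$.
Moreover, if $e$ is the common side of the cells $q_1$ and $q_2$, then
\begin{itemize}
\item[\rm(i)] $e\in\theta(E)$ implies that $p(q_1)$ and $p(q_2)$ are the two
cells with side $E$;
\item[\rm(ii)] $e$ is uncovered if and only if it lies inside some loop.
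\end{itemize}
\end{lemma}

\pf If $z$ were 0, the $\theta$-loop would pass four times through 0 and could
not be simple.

Let $x$ be the centre of $q$, and let $B=[-N,N]^2$ for a large integer $N$. In
the loops of the cells of $B$, every path $\theta(E)$ with $E$ not on
$\partial B$ occurs once in each direction. Hence
\begin{equation}\label{eq:wind}
\sum_{Q\subset B}\wind(\Lambda_Q,x)=\wind(\theta(\partial B),x)
=\wind(z\,\partial B,x)=1.
\end{equation}
For the middle equality, straighten each $\theta(E)$ with $E\in\partial B$ to
$zE$ within a disc of radius $m$ about one of its endpoints; for large $N$
these discs miss $x$. Rounding does not affect the winding numbers about $x$.
The rounded loops are Jordan curves, and they all have the same orientation,
because $G$ preserves orientation. So the nonzero terms in (\ref{eq:wind}) are
all $1$ or all $-1$, and there is exactly one of them. As this holds for all
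large $N$, exactly one loop has $x$ inside.

Now join the centres of $q_1$ and $q_2$ by a straight line. A loop crosses
this line once if it traverses $e$, and misses both the line and $e$
otherwise.

(i) Let $Q$ be either of the two cells with side $E$. Then $\Lambda_Q$
traverses $e$, so one of the two centres is inside it. Thus $Q$ is $p(q_1)$ or
$p(q_2)$.

(ii) If $e$ is uncovered, then it lies inside the same loop as the centre of
$q_1$. If $e$ lies inside a loop, then so do both centres. Hence
$p(q_1)=p(q_2)$, and $e$ is uncovered by (i).\qed

\begin{theorem}[Dekking]\label{th:avoid}
A folding string is self-avoiding precisely when its $\theta$-loop is simple.
\end{theorem}

\pf \emph{Part 1:} Let $K$ be simple. Then $P$ is simple, and so is every
$\theta(E)$. Let $E\neq F$ be sides of $C$, and take $g$ from
Lemma~\ref{lem:pair}. The paths $\hat g\theta(E)=\theta(gE)$ and
$\hat g\theta(F)=\theta(gF)$ are different stretches of $\theta(K)=K$, so they
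share no segment. Neither then do $\theta(E)$ and $\theta(F)$, and
$\Lambda_C$ is simple.

\emph{Part 2:} Let $\Lambda_C$ be simple. Again every $\theta(E)$ is simple.
By Lemma~\ref{lem:tile}(i), a segment belongs to $\theta(E)$ for at most one
$E$. So $\theta$ maps simple paths to simple paths, and all $\theta^n(a)$ are
simple.\qed

\section{Planefilling curves}

The string $S$ is \emph{planefilling} if there are arbitrarily large discs in
which $K$ passes every grid point twice. For self-avoiding $S$ it is the same
to ask for arbitrarily large discs in which $K$ traverses every segment. The
$\theta$-loop is \emph{maximally simple} if it is simple and passes twice
every grid point that lies inside it.

\begin{lemma}\label{lem:cover}
A simple $\theta$-loop is maximally simple if and only if every segment is
covered.
\end{lemma}

\pf A grid point is passed twice exactly when all four segments at that point
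are traversed, and a segment that is not traversed lies on the same side of
the loop as its endpoints. So $\Lambda_C$ is maximally simple if and only if
no segment lies inside it, or equivalently, inside any loop. Now apply
Lemma~\ref{lem:tile}(ii).\qed

\medskip

Suppose that the $\theta$-loop is maximally simple. Then every segment $e$
belongs to $\theta(E)$ for exactly one $E$, which we call its \emph{parent}
and also denote by $p(e)$. Thus
\begin{equation}\label{eq:parent}
e\in\theta^n(E)\iff p^n(e)=E .
\end{equation}
By Lemma~\ref{lem:tile}(i),
\begin{equation}\label{eq:sides}
\text{the parents of the sides of a cell $q$ are sides of the cell $p(q)$.}
\end{equation}
Call two segments, equal or not, \emph{neighbours} if they are sides of one
cell, and call a set of segments \emph{linked} if it is connected under this
relation. By (\ref{eq:sides}), $p$ maps neighbours to neighbours and linked
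sets to linked sets.

\begin{theorem}[Dekking]\label{th:fill}
A self-avoiding folding string is planefilling precisely when its
$\theta$-loop is maximally simple.
\end{theorem}

\pf The $\theta$-loop is simple by Theorem~\ref{th:avoid}, and so $z\ne0$.

\emph{Part 1:} If the loop is not maximally simple, then some segment $e$ is
uncovered. By (\ref{eq:equi}) so are all the segments $e+zt$ with $t$ even.
Every sufficiently large disc contains one of these, and none of them belongs
to $K=\theta(K)$.

\emph{Part 2:} Let the loop be maximally simple. We claim that every finite
linked set $M$ can be moved into $K$ by an element of $G$. The theorem follows
on taking for $M$ all the segments in a large square.

We use induction on the size of $M$. A single segment can be moved to $a$. A
larger $M$ contains two distinct neighbours. By Lemma~\ref{lem:pair} we may
assume, after moving $M$, that both are in $\theta^n(a)$ for some $n$. Then
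$p^n$ sends both to $a$, so the linked set $p^n(M)$ is smaller than $M$. Hence
$g\,p^n(M)\subset K$ for some $g\in G$. Applying (\ref{eq:equi}) $n$ times
gives an $h\in G$ with $\theta^ng=h\,\theta^n$, and by (\ref{eq:parent})
$$hM\subset h\,\theta^n(p^n(M))=\theta^n(g\,p^n(M))\subset\theta^n(K)=K.$$
This proves the claim.\qed

\section{Perfect curves: the carrousel}\label{sec:carr}

A self-avoiding string is \emph{perfect} if each segment of the grid belongs
to exactly one of the curves $K$, $iK$, $-K$ and $-iK$. The union $R$ of these
four curves is the \emph{carrousel}.

\begin{theorem}[Dekking]\label{th:carr}
A self-avoiding planefilling folding string fails to be perfect precisely when
its curve $P$ traverses the segment from $(1+i)z-i-1$ to $(1+i)z-i$.
\end{theorem}

\pf The parent map exists by Theorem~\ref{th:fill}. The segment in the
statement is $(1+i)z-c$. Its direction is no restriction, because all
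horizontal steps of $P$ start at even points. Since $\theta(c)=(1+i)z-P$, the
condition says that $p(c)=c$.

Let $O=\{a,ia,-a,-ia\}$ be the set of segments at the origin. By
(\ref{eq:equi}), $\theta$ and $p$ commute with multiplication by $i$. As $P$
begins with $a$ and $b$, the map $p$ fixes each member of $O$, and $p(b)=a$.
By (\ref{eq:parent}), $i^kK$ consists of the segments whose orbit under $p$
ends in the fixed point $i^ka$. So the four curves share no segment, and $R$
consists of the segments whose orbit reaches $O$. The string is perfect if and
only if $R$ contains all segments.

\emph{Part 1:} If $p(c)=c$, then $c\notin R$.

\emph{Part 2:} Let $p(c)\ne c$. Since $p$ fixes $a$ and $d=ia$, it follows
from (\ref{eq:sides}) that $p(C)=C$, and so $p(c)\in\{a,b,d\}$. Hence all four
sides of $C$ are in $R$. By rotation, $R$ contains every neighbour of a member
of $O$.

Now let $e\in R$, say $p^n(e)\in O$, and let $e'$ be a neighbour of $e$. Then
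$p^n(e')$ is a neighbour of $p^n(e)$. So $p^n(e')\in R$, and therefore
$e'\in R$. The set of all segments is linked, so $R$ contains all of
them.\qed

\medskip

In Figure~\ref{fig:loops} one sees that $p(c)=b$ for $S=D$, and $p(c)=c$ for
$S=DUU$. So the dragon is perfect and $DUU$ is not, in agreement with
\cite{DK}.

\section{Products and existence}\label{sec:more}

The classification is now complete. The same tools give Theorems 3, 6 and 4 of
\cite{De}. Call a folding string \emph{good} if it is self-avoiding and
planefilling. By Theorems~\ref{th:avoid} and \ref{th:fill} and
Lemmas~\ref{lem:tile} and \ref{lem:cover}, this means that the paths
$\theta(E)$ together traverse each segment exactly once.

\begin{proposition}[Dekking]\label{prop:prod}
If $S$ and $T$ are good, then so is $S*T$. It is perfect if and only if at
least one of $S$ and $T$ is perfect.
\end{proposition}

\pf Lemma~\ref{lem:turn} and (\ref{eq:equi}) give $z_{S*T}=z_Sz_T$ and
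$\theta_{S*T}=\theta_S\theta_T$. So $S*T$ is good, with parent map $p_Tp_S$.
We saw in the last proof that a parent map sends each of the sets
$\{a,b,c,d\}$ and $\{a,b,d\}$ into itself. Hence $p_Tp_S$ fixes $c$ if and
only if both factors do.\qed

\begin{proposition}[Dekking]
If $m>1$ is a sum of two squares, then there is a good $m$-fold.
\end{proposition}

\pf The 2-fold $D$ is good, so by Proposition~\ref{prop:prod} we may assume
that $m=|y|^2$ for an odd grid point $y$. Let $H\subset G$ consist of the maps
$x\mapsto\zeta x+yt$ with $t$ even. This subgroup has index $m$, so the grid
modulo $H$ is a connected graph with $m$ edges. The multiples of $y$ give two
vertices, the classes of $0$ and $y$. These have degree 1, since $H$ contains
the quarter turns about $0$ and $y$. As $y$ is prime to 2, all other grid
points have trivial stabilizer and give vertices of degree 4.

We construct an Euler trail that always turns, in the manner of Kotzig
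\cite{Ko}. At a vertex of degree 4 there are two ways to pair the edges into
right angles. A choice at every such vertex splits the graph into one trail
from $0$ to $y$ and some closed trails. If two different trails meet at a
vertex, then changing the choice there merges them. So for some choice there
is only one trail.

Lift this trail to a path $P$ starting with $a$. After reflecting $P$ and $y$
in the real axis if necessary, $P$ is the curve of an $m$-fold. The paths $hP$
with $h\in H$ traverse each segment exactly once. The endpoint $z$ of $P$ is a
nonzero multiple of $y$, so $g\mapsto\hat g$ embeds $G$ as a subgroup
$\hat G$ of $H$. Hence the $\theta$-loop is simple, and $K$ is simple and
therefore unbounded.

Suppose that $h\in H\setminus\hat G$. Then $hK$ consists of paths $h\hat gP$,
whose segments are all uncovered. So $hK$ meets no rounded loop, and by
Lemma~\ref{lem:tile}(ii) it lies inside a single loop. This is impossible for
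an unbounded curve. Thus $\hat G=H$, and the $m$-fold is good.\qed

\end{document}
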